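\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\oa}{\mathbf a}
\newcommand{\ob}{\mathbf b}
\newcommand{\oc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

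\title[A $T(1)$ theorem for kinetic fundamental solutions]
{A $T(1)$ theorem for fundamental solutions to Kolmogorov-Fokker-Planck
equations with critical lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the fundamental solution to kinetic Fokker-Planck
equations with rough real diffusion and unbounded drifts and potentials. Its
kernel is bounded above and below by kinetic Gaussians multiplied by
$\Gamma 1$ and $\Gamma^*1$. The only hypothesis is a testing condition on
balls for nearby coupling constants, and it is necessary on open intervals of
couplings. No coercivity is needed. For the critical coefficients of the $L^2$
theory we deduce that every local weak solution is $\Gamma1$ times a H\"older
continuous function. For the potential $k|x|^{-2/3}$, the bounds hold for all
$k$ below the threshold of instantaneous blow-up.
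\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the kinetic operators
\[
\cL_0=(\partial_t+v\cdot\nabla_x)-\div_vA\nabla_v,\qquad
\cL=\cL_0-\div_v\oa+\ob\cdot\nabla_v+\oc ,
\]
whose coefficients are real measurable functions of $(t,x,v)$, the matrix $A$
being bounded and elliptic. Auscher \cite{A} recently constructed fundamental
solution operators $\Gamma(t,s)$ on $L^2(\R^{2d})$ for lower order terms of
critical size, such as the potentials $|v|^{-2}$ and $|x|^{-2/3}$ or those in
$L^{2d+1}_{t,x,v}$. His article leaves open whether these operators have a
kernel, and how large it is.

A Gaussian bound cannot be the answer, since solutions may be unbounded or may
vanish where the coefficients are singular. We prove that this defect is
entirely recorded by the two \emph{masses}
\[
m_{t,s}=\Gamma(t,s)1,\qquad m^*_{t,s}=\Gamma(t,s)^*1 .
\]
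Namely, the kernel exists and, with $\tau=t-s$, it lies between two expressions
of the form
\begin{equation}\label{eq:intro}
C\,\frac{m_{t,s}(x,v)\,m^*_{t,s}(y,w)}{\tau^{2d}}
\exp\Big(-\kappa\Big(\frac{|x-y-\tau w|^2}{\tau^3}+\frac{|v-w|^2}{\tau}\Big)\Big).
\end{equation}

The result is not confined to the $L^2$ theory. Let $A_{\rm s}$ be the
symmetric part of $A$, and insert a coupling constant:
\begin{equation}\label{eq:Ltheta}
\cL_\theta=\cL_0+\theta(\cL-\cL_0)+\theta(1-\theta)W,\qquad
W=\tfrac14A_{\rm s}^{-1}(\ob-\oa)\cdot(\ob-\oa).
\end{equation}
For a potential, this is just $\cL_0+\theta\oc$. Theorem~\ref{thm:main} derives
\eqref{eq:intro} from the sole condition
\[
\pair{\Gamma_\theta(t,s)1_B}{1_{B'}}\le K|B|
\]
on balls of the natural scale, for one $\theta<0$ and one $\theta>1$.
Conversely, \eqref{eq:intro} implies this condition at the same coupling. The
title refers to the roles of this weak boundedness property and of
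$\Gamma1,\Gamma^*1$, which recall the theorem of David and Journ\'e \cite{DJ}.
We draw the following consequences.
\begin{enumerate}
\item The bounds \eqref{eq:intro} hold for the classes of local operators in
\cite[Section 11.1]{A}, when the coefficients are real
(Corollary~\ref{cor:A}).
\item Aronson's bounds hold exactly when the two masses are bounded above and
below (Corollary~\ref{cor:iff}).
\item The De Giorgi-Nash theorem survives division by the mass: in the setting
of the $L^2$ theory, $f/\Gamma1$ is H\"older continuous for every local weak
solution $f$ (Theorem~\ref{thm:local}). Nonnegative global solutions obey a
similar Harnack inequality (Proposition~\ref{prop:harnack}).
\item The operator $\partial_t+v\cdot\nabla_x-\Delta_v-k|x|^{-2/3}$ has a
threshold $k_*\in(0,\infty)$. Below it, \eqref{eq:intro} holds with masses of
power type. Above it, all nontrivial nonnegative data blow up everywhere at
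once (Theorem~\ref{thm:BG}).
\end{enumerate}

Let us recall what was known. For $\cL_0$, the analogue of Aronson's estimate
\cite{Ar} is due to \cite{AIN2,LPP,DN}, and the Harnack inequality to
\cite{GIMV}. Unbounded lower order terms were allowed in \cite{AR} under
subcritical and structural conditions, and in \cite{RZ} for drifts in a Kato
class and H\"older continuous $A$. The bounds obtained there are Gaussian. At
critical scaling, \cite{A} gives operators on $L^2$, and \cite{JKY} gives a
Sobolev and Feller theory for $A=\mathrm{Id}$ and small Morrey drifts. The
drifts of \cite{JKY} need not be locally square integrable, so not all of them
are covered here.

For the heat equation with a Hardy potential, the blow-up threshold was found
by Baras and Goldstein \cite{BG}, and weighted Gaussian bounds are in
\cite{LS,MS}; they rest on an explicit ground state. Products of survival
probabilities appear in the estimates of Varopoulos \cite{V} for Lipschitz
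domains, and in the approximate factorizations of \cite{BGR,CKSV} for killed
jump processes. Nearly necessary and sufficient conditions for unweighted
bounds are discussed in \cite{Z}. Our proof also works when $x$ is deleted, and
we have not found Theorem~\ref{thm:main} in the literature even for the heat
equation with a time-dependent potential.

We start from H\"older's inequality in the coupling constant, a classical tool
for Schr\"odinger semigroups \cite{S}. If $f$ and $u$ are positive solutions
for $\cL_1$ and $\cL_{1+\eps}$, it says that $(f^{1+\eps}/u)^{1/\eps}$ is a
subsolution for $\cL_0$. We control this subsolution by a sublinear recursion
over the scales separating the pole from time $t$. The lower order terms never
have to be estimated. The oscillation argument of Section~\ref{sec:quot} is
Nash's \cite{N,FS}, and the exponential weights of Section~\ref{sec:WP} follow
Davies' method as used in \cite{AIN2}.

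Positivity and Gaussian decay are both essential to the proof. We do not treat
the complex coefficients or the non-local diffusions of \cite{A}.

\section{Review of kinetic geometry and of the unperturbed kernel}

Time ranges over $[0,T]$, and $T$ enters the estimates only through the
hypotheses. We assume $A\zeta\cdot\zeta\ge\lambda|\zeta|^2$ and
$|A|\le\Lambda$. Points of $\R^{2d}$ are written $\xi=(x,v)$, $\eta=(y,w)$.
Set
\[
E_\tau\xi=(x+\tau v,v),\qquad |\xi|_\tau^2=\tau^{-3}|x|^2+\tau^{-1}|v|^2 .
\]
For $0<\sigma\le\tau$,
\begin{equation}\label{eq:geom}
|E_{\pm\sigma}\xi|_\tau\le2|\xi|_\tau,\qquad
(\sigma/\tau)^{3/2}|\xi|_\sigma\le|\xi|_\tau\le(\sigma/\tau)^{1/2}|\xi|_\sigma .
\end{equation}
A \emph{$\tau$-ball} is a set $B_\tau(\xi)=\{\eta:|\eta-\xi|_\tau<1\}$. Its
measure is $c_d\tau^{2d}$. Gaussian integrals will be estimated by covering
$\R^{2d}$ with a lattice of $\tau$-balls of bounded overlap. For
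$z_0=(t_0,\xi_0)$ and $s<t$, put
\begin{gather*}
Q_\tau(z_0)=\{(t,\xi):t_0-\tau<t\le t_0,\ |\xi-E_{t-t_0}\xi_0|_\tau<1\},\\
G_\kappa(t,\xi,s,\eta)=(t-s)^{-2d}\exp\big(-\kappa|\xi-E_{t-s}\eta|^2_{t-s}\big).
\end{gather*}
Pointwise statements hold for all times and almost all points of $\R^{2d}$.
Suprema and oscillations are understood accordingly.

\begin{thm}[{\cite[Theorem 4.12]{AIN2}, \cite[Theorem 1.2]{DN}}]
The fundamental solution operators $\Gamma_0(t,s)$ of $\cL_0$ have kernels, and
there is $C_0=C_0(d,\lambda,\Lambda)$ such that
\begin{equation}\label{eq:G0}
C_0^{-1}G_{C_0}\le\Gamma_0\le C_0\,G_{1/C_0}.
\end{equation}
\end{thm}

In Sections \ref{sec:fam} to \ref{sec:quot}, the operator $\cL_0$ enters only
through \eqref{eq:G0}. This estimate is preserved by kinetic dilations and by
the Galilean maps $(t,\xi)\mapsto(s+t,\xi+E_t\eta)$. Up to the value of $C_0$,
it is also preserved on taking adjoints and changing $(t,x,v)$ into
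$(T-t,x,-v)$.

\section{Class of operators and main result}\label{sec:fam}

We work with measurable functions $\R^{2d}\to[0,\infty]$, with the convention
$0\cdot\infty=0$ and the pairing $\pair\varphi\psi=\int\varphi\psi$. A
\emph{positive operator} is a map $S$ on such functions having an adjoint
$S^*$, in the sense that $\pair{S\varphi}\psi=\pair\varphi{S^*\psi}$. It is
additive, homogeneous and continuous along increasing sequences. A bounded
positivity preserving operator on $L^2$ extends to a positive operator by
monotone convergence.

\begin{defn}[Coupling family]
Let $J$ be an interval containing $0$. Positive operators $\Gamma_\theta(t,s)$,
$\theta\in J$, $s<t$, form a \emph{coupling family} if $\Gamma_0$ satisfies
\eqref{eq:G0}, if $\Gamma_\theta(t,s)=\Gamma_\theta(t,r)\Gamma_\theta(r,s)$ for
$s<r<t$, and if at each $(t,s)$
\begin{equation}\label{eq:conv}
\pair{\Gamma_\theta(\varphi_1^\alpha\varphi_0^{1-\alpha})}{\psi_1^\alpha\psi_0^{1-\alpha}}
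\le\pair{\Gamma_{\theta_1}\varphi_1}{\psi_1}^\alpha
\pair{\Gamma_{\theta_0}\varphi_0}{\psi_0}^{1-\alpha}
\end{equation}
whenever $\theta=\alpha\theta_1+(1-\alpha)\theta_0$, $0<\alpha<1$, and
$\varphi_i,\psi_i\ge0$.
\end{defn}

\begin{rem}
Inequality \eqref{eq:conv} is equivalent to
\[
\Gamma_\theta(\varphi_1^\alpha\varphi_0^{1-\alpha})\le
(\Gamma_{\theta_1}\varphi_1)^\alpha(\Gamma_{\theta_0}\varphi_0)^{1-\alpha}.
\]
One direction is H\"older's inequality. For the other, take for
$\psi_0=\psi_1$ the indicator of any set of finite measure on which both
functions on the right are nearly constant. As \eqref{eq:conv} is self-dual,
the adjoints satisfy the pointwise inequality too. We show in
Sections~\ref{sec:WP} and \ref{sec:ex} that the operators \eqref{eq:Ltheta}
generate coupling families.
\end{rem}

\begin{defn}[Weak boundedness]
We say that $\Gamma_\theta$ is \emph{weakly bounded} if
\[
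K(\theta):=\sup\ |B|^{-1}\pair{\Gamma_\theta(t,s)1_B}{1_{B'}}<\infty,
\]
the supremum being over all $s<t$ and all $(t-s)$-balls $B,B'$.
\end{defn}

By \eqref{eq:conv}, the function $K(\theta)$ is log-convex. It is finite if the
$\Gamma_\theta(t,s)$ are uniformly bounded on some $L^p$.

\medskip
\noindent\textbf{Assumption (WB).} We are given a coupling family on
$[-\eps,1+\eps]$, with $\eps>0$ and $K(-\eps),K(1+\eps)\le K<\infty$. We write
$\Gamma=\Gamma_1$, $m_{t,s}=\Gamma(t,s)1$ and $m^*_{t,s}=\Gamma(t,s)^*1$.
\medskip

Under \textbf{(WB)}, the constants $C,c>0$ and those implicit in $\lesssim$ and
$\sim$ depend only on $d,C_0,\eps,K$.

\begin{thm}[Two-sided kernel bounds]\label{thm:main}
Assume \textup{\textbf{(WB)}}. The masses are locally integrable and positive,
and the following hold.
\begin{enumerate}
\item $\Gamma(t,s)$ has a kernel, which satisfies
\begin{equation}\label{eq:main}
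C^{-1}G_C(t,\xi,s,\eta)\le
\frac{\Gamma(t,\xi,s,\eta)}{m_{t,s}(\xi)\,m^*_{t,s}(\eta)}
\le C\,G_{1/C}(t,\xi,s,\eta).
\end{equation}
\item \textup{(Doubling)} If $\tau\le\tau'\le2\tau$, then
$m_{t,t-\tau}\sim m_{t,t-\tau'}$ and $m^*_{s+\tau,s}\sim m^*_{s+\tau',s}$.
\item On every $(t-s)$-ball, each of $m_{t,s}$, $m^*_{t,s}$ is at least $c$ on
three quarters of the ball.
\item If $B=B_{t-s}(\eta)$ and $B'=B_{t-s}(E_{t-s}\eta)$, then
$m_{t,s}\lesssim\Gamma(t,s)1_B$ on $B'$, and
$m^*_{t,s}\lesssim\Gamma(t,s)^*1_{B'}$ on $B$.
\end{enumerate}
\end{thm}

\begin{cor}[Characterizations]\label{cor:iff}
For a coupling family on an open interval $J$, the following are equivalent.
\begin{enumerate}
\item Every $\Gamma_\theta$, $\theta\in J$, is weakly bounded.
\item Every $\Gamma_\theta$, $\theta\in J$, has finite positive masses and
satisfies \eqref{eq:main}.
\end{enumerate}
In that case, a bound $\Gamma_\theta\le CG_{1/C}$ holds if and only if both
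masses of $\Gamma_\theta$ are uniformly bounded above, and a bound
$\Gamma_\theta\ge C^{-1}G_C$ holds if and only if both are uniformly bounded
below.
\end{cor}

\begin{proof}
Given (i), apply the theorem to $\theta'\mapsto\Gamma_{\theta\theta'}$. Given
(ii), integrate the lower bound over $\xi\in B'=B_{t-s}(E_{t-s}\eta)$. This
gives $m^*_{t,s}(\eta)\fint_{B'}m_{t,s}\lesssim m^*_{t,s}(\eta)$. So $m_{t,s}$
has bounded averages on $(t-s)$-balls, which implies (i). The last statement
follows from \eqref{eq:main} in one direction and by integration in the other.
\end{proof}

\section{Proof of the kernel bounds}

Assume \textbf{(WB)}. Write $\Gamma_+=\Gamma_{1+\eps}$,
$\Gamma_-=\Gamma_{-\eps}$ and
\[
\alpha=\frac1{1+\eps},\qquad\delta=1-\alpha,\qquad\mu=\frac\eps{1+2\eps}.
\]
We use three instances of convexity:
\begin{align}
\Gamma(\varphi^\alpha\psi^\delta)&\le(\Gamma_+\varphi)^\alpha(\Gamma_0\psi)^\delta,\label{eq:H1}\\
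\Gamma_0(\varphi^\delta\psi^\alpha)&\le(\Gamma\varphi)^\delta(\Gamma_-\psi)^\alpha,\label{eq:H2}\\
\Gamma_0\psi&\le(\Gamma_+\psi)^\mu(\Gamma_-\psi)^{1-\mu}.\label{eq:H3}
\end{align}
The typical size of $\varphi$ on a ball $B$ is measured by
$[\varphi]_B=(\fint_B\varphi^\delta)^{1/\delta}$.

\subsection{Lower bounds in measure}

\begin{lem}\label{lem:low}
Let $\tau=t-s$, $B=B_\tau(\eta)$, $B'=B_\tau(\xi)$ and
$R=|\xi-E_\tau\eta|_\tau$. With all operators taken at $(t,s)$,
\begin{align}
\pair{\Gamma\varphi}\psi&\gtrsim e^{-CR^2}|B|\,[\varphi]_B[\psi]_{B'},\label{eq:la}\\
[\Gamma\varphi]_{B'}&\gtrsim e^{-CR^2}[\varphi]_B,\label{eq:lb}\\
\fint_{B'}(\Gamma_+1_B)^{-\mu}&\lesssim e^{CR^2}.\label{eq:lc}
\end{align}
\end{lem}

\begin{proof}
On $B'\times B$ the kernel of $\Gamma_0$ is at least $ce^{-CR^2}|B|^{-1}$.
Hence \eqref{eq:H2} gives
\begin{equation}\label{eq:ld}
e^{-CR^2}[\varphi]_B^\delta\lesssim(\Gamma\varphi)^\delta(\Gamma_-1_B)^\alpha
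\quad\text{on }B'.
\end{equation}
Recall that $\fint_{B'}\Gamma_-1_B\le K$. Multiplying \eqref{eq:ld} by
$\psi^\delta$, integrating over $B'$ and using H\"older's inequality, we get
\eqref{eq:la}. Since $\Gamma_-1_B\le4K$ on three quarters of $B'$, we also get
\eqref{eq:lb}. Finally, \eqref{eq:H3} gives
$(\Gamma_+1_B)^{-\mu}\lesssim e^{CR^2}(\Gamma_-1_B)^{1-\mu}$ on $B'$, and
\eqref{eq:lc} follows from Jensen's inequality.
\end{proof}

Taking $\varphi=1$ in \eqref{eq:ld} and in its adjoint version proves that the
masses are positive, and proves Theorem~\ref{thm:main}(iii).

\subsection{Solutions issued from a small ball}

The next estimate is the heart of the proof. Its constants do not depend on
$n$.

\begin{prop}\label{prop:key}
Let $n\ge0$ be an integer and $\varphi$ the indicator of
$B_{16^{-n}\tau}(\eta)$. Set
\[
f=\Gamma(s+\tau,s)\varphi,\qquad\Phi=[f]_{B_\tau(E_\tau\eta)},\qquad
u=\Gamma_+(s+\tau,s)1_{B_\tau(\eta)} .
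\]
Then $0<\Phi<\infty$ and
$f(\xi)\lesssim\Phi\,u(\xi)^\alpha\exp(-c|\xi-E_\tau\eta|_\tau^2)$.
\end{prop}

\begin{proof}
We may assume $(s,\eta)=(0,0)$. Balls are centred at $0$ unless indicated. For
$0\le k\le n$, put $t_k=16^{k-n}\tau$ and
\[
f_k=\Gamma(t_k,0)\varphi,\qquad u_k=\Gamma_+(t_k,0)1_{B_\tau},\qquad
\Phi_k=[f_k]_{B_{t_k}} .
\]

\emph{Step 1: a subsolution of the unperturbed equation.}
The function $u_k$ is locally integrable by weak boundedness, and positive by
\eqref{eq:lc}. As $\varphi=1_{B_\tau}^\alpha\varphi^\delta$, \eqref{eq:H1}
gives $f_k\le u_k^\alpha(\Gamma_0(t_k,0)\varphi)^\delta$. In particular
$\Phi_k<\infty$. Define $q_k$ by $f_k=u_k^\alpha q_k^\delta$. Applying
$\Gamma(t_{k+1},t_k)$ to this identity and using \eqref{eq:H1} again, we find
\begin{equation}\label{eq:sub}
q_0\le\Gamma_0(t_0,0)\varphi,\qquad q_{k+1}\le\Gamma_0(t_{k+1},t_k)q_k .
\end{equation}
Let $\kappa=1/(2C_0)$ and
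$N_k=\esssup_\xi q_k(\xi)\exp(\kappa|\xi|^2_{t_k})$. Then $N_0\lesssim1$ by
\eqref{eq:G0}, and $\Phi_0\gtrsim1$ by \eqref{eq:lb}.

\emph{Step 2: small moments of $q_k$.}
Fix $k<n$ and write $t=t_k$. Let $B=B_t(\zeta)$ and $R=|\zeta|_t$. Apply
\eqref{eq:lb} between the times $t$ and $16t$, with the balls
$B_{15t}(\zeta)\supset B$ and $B_{15t}\subset B_{16t}$. This yields
\begin{equation}\label{eq:Phi}
[f_k]_B\lesssim e^{CR^2}\Phi_{k+1},\qquad\text{and in particular}\quad
\Phi_k\lesssim\Phi_{k+1}.
\end{equation}
Since $u_k\ge\Gamma_+(t,0)1_{B_t}$, \eqref{eq:lc} gives
$\fint_Bu_k^{-\mu}\lesssim e^{CR^2}$. Now
$q_k=f_k^{1/\delta}u_k^{-\alpha/\delta}$. If
$0<p\le\min(\delta^2/2,\ \delta\mu/(2\alpha))$, the Cauchy-Schwarz and Jensen
inequalities give
\begin{equation}\label{eq:mom}
\Big(\fint_Bq_k^{\,p}\Big)^{1/p}\le
[f_k]_B^{1/\delta}\Big(\fint_Bu_k^{-\mu}\Big)^{\alpha/(\delta\mu)}
\le C_1e^{C_1R^2}\Phi_{k+1}^{1/\delta},
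\end{equation}
with $C_1$ independent of $p$. We fix such a $p$ with moreover $p\le1/4$ and
$pC_1\le\kappa/16$.

\emph{Step 3: the recursion.}
By \eqref{eq:geom},
$|\xi|^2_{16t}\le2|\xi-E_{15t}\zeta|^2_{15t}+\frac12|\zeta|_t^2$. So
\eqref{eq:sub} and \eqref{eq:G0} imply
\[
N_{k+1}\lesssim t^{-2d}\int q_k(\zeta)e^{\kappa|\zeta|_t^2/2}\dd\zeta
\le N_k^{1-p}\,t^{-2d}\int q_k(\zeta)^pe^{-\kappa|\zeta|_t^2/4}\dd\zeta .
\]
On a $t$-ball whose centre has norm $R$, the last exponential is
$\lesssim e^{-\kappa R^2/8}$. Summing the $p$th power of \eqref{eq:mom} over a
lattice of such balls, we obtain
$N_{k+1}\lesssim N_k^{1-p}\Phi_{k+1}^{p/\delta}$. By \eqref{eq:Phi}, the
numbers $\rho_k=N_k\Phi_k^{-1/\delta}$ therefore satisfy
\[
\rho_0\le C,\qquad\rho_{k+1}\le C\rho_k^{1-p}
\]
for some $C\ge1$. By induction $\rho_k\le C^{1/p}$ for all $k$. For $k=n$, this
is the claim.
\end{proof}

We shall combine this with the following form of H\"older's inequality. If
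$\pair u{\tilde u}\lesssim\tau^{2d}$, then
\begin{equation}\label{eq:hol}
\int(u\tilde u)^\alpha e^{-c|\xi-\zeta|_\tau^2-c|\xi-\tilde\zeta|_\tau^2}\dd\xi
\lesssim\tau^{2d}e^{-c|\zeta-\tilde\zeta|_\tau^2/2}.
\end{equation}

\begin{lem}\label{lem:mass}
In the notation of Proposition~\ref{prop:key}, if $2\tau\le t-s\le32\tau$, then
$\pair\varphi{m^*_{t,s}}\sim\tau^{2d}\Phi$.
\end{lem}

\begin{proof}
Let $r=s+\tau$, so that $\pair\varphi{m^*_{t,s}}=\pair{\Gamma(t,r)f}1$. The
lower bound follows from \eqref{eq:la}. For the upper bound, cover $\R^{2d}$ by
a lattice of balls $B^j=B_\tau(\xi_j)$ and put
$\tilde u_j=\Gamma_+(t,r)^*1_{B^j}$. By the adjoint of \eqref{eq:H1} and by
\eqref{eq:G0},
\[
\Gamma(t,r)^*1_{B^j}\lesssim\tilde u_j^\alpha\exp(-c|\cdot-E_{r-t}\xi_j|_\tau^2).
\]
Moreover
$\pair u{\tilde u_j}=\pair{\Gamma_+(t,s)1_{B_\tau(\eta)}}{1_{B^j}}\lesssim\tau^{2d}$.
Proposition~\ref{prop:key} and \eqref{eq:hol} give
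\[
\pair f{\Gamma(t,r)^*1_{B^j}}\lesssim\tau^{2d}\Phi\exp(-c|\xi_j-E_{t-s}\eta|_\tau^2),
\]
and we sum over $j$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:mass} shows that $m^*_{t,s}$ is locally integrable. Comparing
two values of $t$ in it, dividing by $\int\varphi$ and letting $n\to\infty$, we
obtain (ii) for $m^*$. The statements for $m$ follow by taking adjoints.

To prove (i), let $t-s=2\tau$ and $n\ge1$. Let $\varphi,\psi$ be the indicators
of the $16^{-n}\tau$-balls centred at $\eta,\xi$. We claim that
\begin{equation}\label{eq:balls}
C^{-1}G_C(t,\xi,s,\eta)\le
\frac{\pair{\Gamma(t,s)\varphi}\psi}{\pair\varphi{m^*_{t,s}}\pair{m_{t,s}}\psi}
\le C\,G_{1/C}(t,\xi,s,\eta).
\end{equation}
Let $R=|\xi-E_{t-s}\eta|_{t-s}$. Take $f,\Phi,u$ from
Proposition~\ref{prop:key}, and let $\tilde f,\tilde\Phi,\tilde u$ be the
corresponding objects for the adjoint family issued from $(t,\xi)$. All of them
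live at the middle time $s+\tau$, and
\[
\pair u{\tilde u}=\pair{\Gamma_+(t,s)1_{B_\tau(\eta)}}{1_{B_\tau(\xi)}}\lesssim\tau^{2d}.
\]
By \eqref{eq:hol},
$\pair{\Gamma(t,s)\varphi}\psi=\pair f{\tilde f}\lesssim\tau^{2d}\Phi\tilde\Phi e^{-cR^2}$.
With Lemma~\ref{lem:mass}, this is the upper bound.

Now define $f',\Phi',\tilde f',\tilde\Phi'$ from the same $\varphi,\psi$, with
$\tau'=\tau/16$ in place of $\tau$. By \eqref{eq:la},
\[
\pair{\Gamma(t,s)\varphi}\psi=\pair{\Gamma(t-\tau',s+\tau')f'}{\tilde f'}
\gtrsim\tau^{2d}\Phi'\tilde\Phi'e^{-CR^2}.
\]
Since $t-s=32\tau'$, Lemma~\ref{lem:mass} applies again and gives the lower
bound in \eqref{eq:balls}.

As $\Gamma(t,s)$ is positive and weakly bounded, there is a Radon measure on
$\R^{2d}\times\R^{2d}$ that gives each Borel rectangle $F'\times F$ the mass
$\pair{\Gamma(t,s)1_F}{1_{F'}}$. Inequality \eqref{eq:balls} compares a
mollification of this measure with the same mollification of
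$m_{t,s}\otimes m^*_{t,s}$. Letting $n\to\infty$, we see that the measure has a
density, and that the density satisfies \eqref{eq:main}. Finally, (iv) follows
by integrating the lower bound in \eqref{eq:main} and using (iii). \qed

\section{Harnack inequality and continuity of quotients}\label{sec:quot}

We still assume \textbf{(WB)}, and we write $m_\tau(t,\xi)=m_{t,t-\tau}(\xi)$.

\begin{prop}[Harnack inequality]\label{prop:harnack}
Let $f(t)=\Gamma(t,s)\varphi$ with $\varphi\ge0$. If $t\ge s+\tau$,
$\tau\le t'-t\le3\tau$ and $R=|\xi'-E_{t'-t}\xi|_\tau$, then
\[
\frac{f(t,\xi)}{m_\tau(t,\xi)}\le Ce^{CR^2}\,\frac{f(t',\xi')}{m_\tau(t',\xi')} .
\]
\end{prop}

\begin{proof}
Let $r=t-\beta\tau$ with $0<\beta<1$. By \eqref{eq:geom},
\[
|\xi'-E_{t'-r}\eta|^2_{t'-r}\le2R^2+8\beta|\xi-E_{t-r}\eta|^2_{t-r}.
\]
Fix $\beta=1/(8C^2)$, with $C\ge1$ as in \eqref{eq:main}. Then
$G_{1/C}(t,\xi,r,\eta)\lesssim e^{2CR^2}G_C(t',\xi',r,\eta)$. By
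\eqref{eq:main} and doubling, the asserted inequality holds for
$\Gamma(\cdot,\cdot,r,\eta)$. Integrate it against $f(r,\eta)$.
\end{proof}

Fix $s$ and put $H(t)=\Gamma(t,s)1$. For $s<r<t$, the function
\[
P(t,\xi,r,\eta)=\Gamma(t,\xi,r,\eta)\,H(r,\eta)/H(t,\xi)
\]
is a probability density in $\eta$. It propagates quotients of solutions by
$H$.

\begin{prop}\label{prop:P}
Let $\tau=t-r\le r-s$ and $\varpi_{r,\tau}=m^*_{r+\tau,r}\,m_{r,r-\tau}$. Then
$\fint_B\varpi_{r,\tau}\sim1$ on every $\tau$-ball $B$, and
\[
C^{-1}\varpi_{r,\tau}(\eta)\,G_C(t,\xi,r,\eta)\le P(t,\xi,r,\eta)
\le C\varpi_{r,\tau}(\eta)\,G_{1/C}(t,\xi,r,\eta).
\]
\end{prop}

\begin{proof}
The averages are bounded below by Theorem~\ref{thm:main}(iii). By part (iv),
$\int_B\varpi_{r,\tau}\lesssim\pair{\Gamma(r+\tau,r-\tau)1_{B'}}{1_{B''}}\lesssim|B|$
for suitable $\tau$-balls $B',B''$.

For $z=(t,\xi)$ with $t>s$, and any $\tau>0$, set
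$\Theta_\tau(z)=H(z)/m_{\min(\tau,t-s)}(z)$. By \eqref{eq:main}, it suffices to
prove that $\Theta_\tau$ varies slowly:
\begin{equation}\label{eq:slow}
\Theta_\tau(z')\lesssim M(1+|\xi'-E_{t'-t}\xi|_\tau)^C\,\Theta_\tau(z)
\quad\text{if }|t-t'|\le2\tau,
\end{equation}
with $M\lesssim1$. Note that $\Theta_\tau\sim\Theta_{\tau'}$ for
$\tau\le\tau'\le2\tau$, and that $\Theta_\tau(z)=1$ if $\tau\ge t-s$.

Call $z,z'$ \emph{$\tau$-neighbours} if $|t-t'|\le\tau$ and
$|\xi'-E_{t'-t}\xi|_\tau\le1$. Fix $\tau_0>0$. Let $M$ be the supremum of
$\Theta_\tau(z')/\Theta_\tau(z)$ over all $\tau\ge\tau_0$ and all
$\tau$-neighbours. It is finite, because doubling gives
$\Theta_\tau^{\pm1}\lesssim(1+T/\tau_0)^C$. The points in \eqref{eq:slow} are
neighbours at the scale $(2+|\xi'-E_{t'-t}\xi|_\tau^2)\tau$. So doubling gives
\eqref{eq:slow} with this $M$, for $\tau\ge\tau_0$. It remains to bound $M$
independently of $\tau_0$.

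Let $z,z'$ be $\tau$-neighbours, $\tau\ge\tau_0$. If $t-s\le3\tau$, then
$\Theta_\tau(z)\sim\Theta_\tau(z')\sim1$. Otherwise let $r=t-2\tau$ and
$R(\eta)=|\eta-E_{-2\tau}\xi|_\tau$. Since $H(t')=\Gamma(t',r)H(r)$,
\eqref{eq:main} and doubling give
\[
\Theta_\tau(z')\lesssim\tau^{-2d}\int e^{-cR(\eta)^2}\varpi_{r,\tau}(\eta)\,
\Theta_\tau(r,\eta)\dd\eta .
\]
The ratio $\Theta_\tau(r,\eta)/\Theta_\tau(z)$ is $\lesssim e^{CR^2}$ by
Proposition~\ref{prop:harnack}, and $\lesssim M(1+R)^C$ by \eqref{eq:slow}.
Hence it is $\lesssim M^{1-p}(1+R)^Ce^{pCR^2}$ for any $p\in(0,1)$. For $p$
small the integral converges, and we obtain $M\le C(1+M^{1-p})$. Thus
$M\lesssim1$.
\end{proof}

\begin{thm}[Nash estimate for quotients]\label{thm:nash}
There is $\gamma>0$, depending only on $d,C_0,\eps,K$, with the following
property. Let $t_0-s\ge2\tau$. Let $|g|\le1$ on
$(t_0-\tau,t_0]\times\R^{2d}$, and suppose that
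\begin{equation}\label{eq:mvp}
\Big|g(t,\xi)-\int P(t,\xi,r,\eta)g(r,\eta)\dd\eta\Big|\le\frac{t-r}\tau
\end{equation}
for $(t,\xi)\in Q_\tau(z_0)$ and $t_0-\tau<r<t$. Then
$\osc_{Q_\sigma(z_0)}g\le C(\sigma/\tau)^\gamma$ for $\sigma\le\tau$.
\end{thm}

\begin{rem}
If $|\varphi|\le1$, this applies to $g(t)=\Gamma(t,s)\varphi/\Gamma(t,s)1$, for
which the left hand side of \eqref{eq:mvp} vanishes. The error term will serve
for local solutions.
\end{rem}

\begin{proof}
Assume $\tau=1$ and $z_0=0$. Let $o(\sigma)=\osc_{Q_\sigma}g$ for $\sigma\le1$,
and $o(\sigma)=2$ for $\sigma>1$. Take $\sigma\le1/4$, $z,z'\in Q_\sigma$ and
$r=-2\sigma$. By Proposition~\ref{prop:P} and doubling, the probability
measures $P(z,r,\cdot)$ and $P(z',r,\cdot)$ have a common part of mass at least
$c_1>0$. So they are the marginals of a measure giving mass at least $c_1$ to
the diagonal. Each of them gives the set $\{|\eta|^2_\sigma\ge L\}$ mass at
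most $Ce^{-cL}$. For $L\ge4$ and $j\ge1$, we have
$\{r\}\times\{|\eta|_\sigma^2<L^j\}\subset Q_{L^j\sigma}$. Therefore
\eqref{eq:mvp} gives
\[
o(\sigma)\le(1-c_1)\,o(L\sigma)+C\sum_{j\ge1}e^{-cL^j}o(L^{j+1}\sigma)+4\sigma .
\]
Choose $L$ with $C\sum_je^{-cL^j}L^{j+1}\le c_1/4$, and then $\gamma\le1$ with
$(1-c_1)L^\gamma\le1-3c_1/4$. The bound $o(\sigma)\le8c_1^{-1}\sigma^\gamma$ is
trivial for $\sigma>1/4$. If it holds at all scales $\ge L\sigma$, the display
gives it at the scale $\sigma$. So it holds at all scales.
\end{proof}

\section{Operators with unbounded coefficients}\label{sec:WP}

\subsection{Well-posedness implies (WB)}

Let $Y=\partial_t+v\cdot\nabla_x$. Assume that $V=|\oa|^2+|\ob|^2+|\oc|$ is
locally integrable, and put
\[
Df=(\nabla_vf,V^{1/2}f),\qquad D^*(F',F'')=-\div_vF'+V^{1/2}F'' .
\]
Let $\cV(s,t)$ be the space of $f\in L^2((s,t)\times\R^{2d})$ with $Df\in L^2$.
For a measurable function $\chi(t,x,v)$ with values in $[-1,2]$, let $\cL_\chi$
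be the operator with coefficients
\[
A,\quad\chi\oa,\quad\chi\ob,\quad\chi\oc+\chi(1-\chi)W.
\]
For constant $\chi$ this is \eqref{eq:Ltheta}. We have
$\cL_\chi=Y+D^*\mathsf A_\chi D$ with a bounded matrix $\mathsf A_\chi$, and
$|\mathsf A_\chi-\mathsf A_{\chi'}|\le C_\lambda|\chi-\chi'|$.

We call an operator $\cL'$ of this form \emph{well posed with constant $N$} if
the following holds. For all $s<t$, $\psi\in L^2_{x,v}$, $F\in L^2_{t,x,v}$ and
$S\in L^1_tL^2_{x,v}$, the problem
\[
\cL'f=D^*F+S,\qquad f(s)=\psi,
\]
has a unique weak solution in $\cV(s,t)$, which lies in $C([s,t];L^2)$ and
satisfies
\[
\|f\|_*:=\sup_r\|f(r)\|_2+\|Df\|_2\le N\big(\|\psi\|_2+\|F\|_2+\|S\|_{L^1L^2}\big).
\]
Its fundamental solution operators are the maps $\psi\mapsto f(t)$ with
$F=S=0$. Operators with bounded coefficients are well posed when $V$ is bounded
\cite{AIN}.

\medskip
\noindent\textbf{Assumption (WP).} For every $\theta\in[0,1]$, the operator
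$\cL_\theta$ is well posed with constant $N$.
\medskip

\begin{thm}\label{thm:WP}
Assume \textup{\textbf{(WP)}}. There is $\eps=\eps(N,\lambda)>0$ such that the
fundamental solution operators of the $\cL_\theta$ satisfy
\textup{\textbf{(WB)}} with $K=2N$. Hence the results of Sections
\ref{sec:fam} and \ref{sec:quot} hold for $\cL$, with constants depending only
on $d,\lambda,\Lambda,N$.
\end{thm}

\begin{lem}[Stability]\label{lem:stab}
Let $\cL'$ be well posed with constant $N$.
\begin{enumerate}
\item If $\|\mathsf B\|_\infty\le1/(2N)$, then $\cL'+D^*\mathsf BD$ is well
posed with constant $2N$.
\item If $\mathcal Q$ consists of lower order terms with bounded coefficients,
then $\cL'+\mathcal Q$ is well posed, with a constant depending only on $N$,
$T$ and their bound.
\item Suppose that the operators $\cL'+D^*\mathsf B_nD+\mathcal Q_n$ are
uniformly well posed, and that $\mathsf B_n$ and the coefficients of
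$\mathcal Q_n$ tend to $0$ boundedly almost everywhere. Then their fundamental
solution operators converge strongly on $L^2$ to those of $\cL'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the contraction principle. So is (ii) on intervals of small length
$h$, where $\mathcal Qf$ is a source of norm $O(h^{1/2})\|f\|_*$, and we glue
such intervals. In (iii), the difference $f_n-f$ of the solutions solves the
$n$th equation with zero data and source $-D^*\mathsf B_nDf-\mathcal Q_nf$.
This source tends to $0$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:bdd}
If $\oa,\ob,\oc$ are bounded, the fundamental solution operators of the
$\cL_\theta$, $\theta\in\R$, form a coupling family.
\end{lem}

\begin{proof}
The Chapman-Kolmogorov relation follows from uniqueness. It suffices to check
positivity and \eqref{eq:conv} on $L^2$, and both pass to strong limits. By
Lemma~\ref{lem:stab}, we may thus assume that all coefficients are smooth with
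bounded derivatives. Let $Z$ be the diffusion associated with $\cL_0$, run
backwards in time from $(t,\xi)$ down to time $s$. Its velocity is driven by
$(2A_{\rm s})^{1/2}\dd\mathsf w$, where $\mathsf w$ is a Brownian motion. The
Girsanov and Feynman-Kac formulas give
$\Gamma_\theta(t,s)\varphi(\xi)=\EE[\mathcal M^\theta\varphi(Z_{t-s})]$, where
\[
\log\mathcal M=-\int(2A_{\rm s})^{-1/2}(\ob-\oa)\cdot\mathrm d\mathsf w
-\int(W+\oc-\div_v\oa)\dd r
\]
along the path. Indeed, the term $\theta^2W$ from the Girsanov density and the
potential $\theta(1-\theta)W$ add up to $\theta W$. H\"older's inequality
concludes.
\end{proof}

For bounded coefficients, Theorem~\ref{thm:main} is thus an a priori estimate
whose constants do not involve their size.

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
Let $\eps=\min(1,(2NC_\lambda)^{-1})$ and $J=[-\eps,1+\eps]$. By
Lemma~\ref{lem:stab}(i), $\cL_\theta$ is well posed with constant $2N$ for
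$\theta\in J$. This gives $K\le2N$. It remains to see that we have a coupling
family. A single truncation of the coefficients might destroy uniform
well-posedness, so we truncate in several small steps.

Fix an integer $k\ge8NC_\lambda$. For $n_1,\dots,n_k\in\mathbb N\cup\{\infty\}$,
put
\[
\chi=\frac1k\sum_{i=1}^k1_{\{V\le n_i\}} .
\]
We claim that if $n_1=\dots=n_j=\infty$ and the other $n_i$ are finite, then
the $\cL_{\theta\chi}$, $\theta\in J$, are well posed and generate a coupling
family. The case $j=k$ is the theorem.

If $j=0$, then $\cL_\chi$ has bounded coefficients. Since
$\theta\chi(1-\chi)+\theta(1-\theta)\chi^2=\theta\chi(1-\theta\chi)$, the
family \eqref{eq:Ltheta} built from $\cL_\chi$ is $(\cL_{\theta\chi})$. So
Lemmas \ref{lem:stab}(ii) and \ref{lem:bdd} apply.

To pass from $j-1$ to $j$, let $n_j\to\infty$ with the later $n_i$ fixed. Put
$\chi'=(j-1+1_{\{V\le n_j\}})/k$. By Lemma~\ref{lem:stab}(i) applied to
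$\cL_{\theta(j-1)/k}$, the operator $\cL_{\theta\chi'}$ is well posed with
constant $4N$. The coefficients of $\cL_{\theta\chi}-\cL_{\theta\chi'}$ vanish
where $V>\max_{i>j}n_i$, so they are bounded independently of $n_j$. By
Lemma~\ref{lem:stab}(ii) and (iii), the fundamental solution operators of
$\cL_{\theta\chi}$ converge strongly to those with $n_j=\infty$. The claim
follows.
\end{proof}

\subsection{Local weak solutions}

\begin{thm}[De Giorgi-Nash theorem modulo the mass]\label{thm:local}
Assume \textup{\textbf{(WP)}}. Let $H(t)=\Gamma(t,s)1$ and $t_0-s\ge\tau$. Let
$f$ solve $\cL f=0$ weakly in $Q=Q_\tau(z_0)$, with
\[
\cE=\tau^{-d}\big(\tau^{-1/2}\|f\|_{L^2(Q)}+\|Df\|_{L^2(Q)}\big)<\infty .
\]
Then $|f|\le C\cE H$ on $Q_{\tau/4}(z_0)$, and
\[
\osc_{Q_\sigma(z_0)}\frac fH\le C\cE\,(\sigma/\tau)^\gamma,\qquad0<\sigma\le\tau/4 .
\]
Here $\gamma$ depends only on $d,\lambda,\Lambda,N$, and $C$ depends also on an
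upper bound for $(t_0-s)/\tau$. In particular, $f/H$ is locally H\"older
continuous.
\end{thm}

\begin{proof}
The assumptions are invariant under dilations and Galilean maps, so we take
$\tau=1$ and $z_0=0$. We use the product rule
\begin{equation}\label{eq:prod}
\cL(\omega g)=\omega\cL g-\div_v(gA\nabla_v\omega)
-A\nabla_vg\cdot\nabla_v\omega+g\,(\ob-\oa)\cdot\nabla_v\omega+g\,Y\omega .
\end{equation}
Let $\rho\in\{1/4,1/16\}$. Let $h$ be the product of $f$ with a smooth cut-off
that equals $1$ on $Q_{2\rho}$ and is supported in $Q_{4\rho}$. Then
$h\in\cV(-1,0)$, $h(-1)=0$ and $\cL h=S-\div_vF$, where $S,F$ vanish on
$Q_{2\rho}$ and $\|S\|_2+\|F\|_2\lesssim\cE$. We claim that
\begin{equation}\label{eq:claim}
|h(t)-\Gamma(t,r)h(r)|\lesssim\cE\,(t-r)H(t)\quad\text{on }Q_\rho,\quad-1\le r<t .
\end{equation}
Granting this, $\rho=1/4$ and $r=-1$ give the first assertion. For $\rho=1/16$,
the function $h/(C\cE H)$ is then bounded by $1$ and satisfies \eqref{eq:mvp}
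on $Q_{1/16}$. Theorem~\ref{thm:nash} gives the second assertion.

To prove \eqref{eq:claim}, let $r_k=t-2^{-k}(t-r)$. Let $g_k$ solve
$\cL g_k=S-\div_vF$ on $I_k=(r_k,r_{k+1})$ with $g_k(r_k)=0$. By
well-posedness,
\begin{equation}\label{eq:series}
h(t)-\Gamma(t,r)h(r)=\sum_{k\ge0}\Gamma(t,r_{k+1})g_k(r_{k+1})\quad\text{in }L^2 .
\end{equation}
Fix $(t,\xi)\in Q_\rho$ and $k$, and let $\sigma=|I_k|=t-r_{k+1}$. On
$I_k\times\R^{2d}$, consider the weight
\[
\omega(t',\eta)=\exp\big(-\beta(1+|E_{t-t'}\eta-\xi|_\sigma^2)^{1/2}\big),
\qquad0<\beta\le1 .
\]
It satisfies $Y\omega=0$ and $|\nabla_v\omega|\le3\beta\sigma^{-1/2}\omega$.
So the terms following $\omega\cL g_k$ in \eqref{eq:prod} form a source of norm
at most $C\beta\|\omega g_k\|_*$. We fix $\beta$ small enough to absorb them,
and obtain
\[
\|\omega g_k\|_*\lesssim\|\omega S\|_2+\|\omega F\|_2\lesssim e^{-c/\sqrt\sigma}\cE .
\]
For the last inequality, note that if $\sigma$ is small, $t'\in I_k$ and
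$(t',\eta)\notin Q_{2\rho}$, then $|E_{t-t'}\eta-\xi|\ge c$.

By Theorem~\ref{thm:main}(iv) and the $L^2$ bound on $\Gamma$, the averages of
$(m^*_{t,t-\sigma})^2$ on $\sigma$-balls are bounded. Thus \eqref{eq:main} and
the Cauchy-Schwarz inequality give
\[
|\Gamma(t,r_{k+1})g_k(r_{k+1})|(\xi)\lesssim
m_\sigma(t,\xi)\,\sigma^{-d}\,\|\omega g_k\|_* .
\]
By doubling, $m_\sigma(t,\xi)\lesssim\sigma^{-C}H(t,\xi)$. Hence the $k$th term
of \eqref{eq:series} is $\lesssim\sigma\cE H(t,\xi)$. Summing over $k$ proves
\eqref{eq:claim}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Critical Lebesgue and Lorentz coefficients}

Call \emph{critical} the spaces $L^r_tL^{p,\infty}_xL^{q,\infty}_v$ and
$L^r_tL^{q,\infty}_vL^{p,\infty}_x$ with $r,p,q\in(1,\infty]$ and
$\frac2r+\frac{3d}p+\frac dq=2$. Suppose that $(\oa,\ob,\oc)$ is the sum of
three real triples $(\oa_i,\ob_i,\oc_i)$, whose sizes
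$V_i=|\oa_i|^2+|\ob_i|^2+|\oc_i|$ satisfy the following conditions.
\begin{itemize}
\item $V_0$ is bounded.
\item Either $V_1=0$, or $d\ge3$, $V_1\in L^\infty_{t,x}L^{d/2,\infty}_v$, and
for some $\lambda_1<\lambda$, uniformly in $(t,x)$,
\[
\int\big((\oa_1+\ob_1)\cdot g\nabla g+\oc_1g^2\big)\dd v\ge
-\lambda_1\|\nabla g\|_2^2-C\|g\|_2^2,\qquad g\in H^1(\R^d;\R).
\]
\item $V_2$ has small enough norm in a finite sum of critical spaces.
\end{itemize}
These are the classes of \cite[Section 11.1]{A}. They contain
$V\in L^{2d+1}_{t,x,v}$ of any size.

\begin{cor}\label{cor:A}
These operators satisfy \textup{\textbf{(WP)}}. Hence their fundamental
solutions have kernels obeying \eqref{eq:main}, and their local weak solutions
obey Theorem~\ref{thm:local}.
\end{cor}

\begin{proof}
Set
\[
\mathcal Y=L^2_{t,x}H^1_v\cap L^2_{t,v}H^{1/3}_x\cap C_tL^2_{x,v},\qquad
\mathcal Z=L^2_{t,x}H^{-1}_v+L^2_{t,v}H^{-1/3}_x+L^1_tL^2_{x,v}.
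\]
For such coefficients, \cite[Sections 7 and 9--11]{A} shows two things. First,
multiplication by $V^{1/2}$ maps $\mathcal Y$ to $L^2$ and $L^2$ to
$\mathcal Z$. Second, the Cauchy problem with data in $L^2$ and source in
$\mathcal Z$ has a unique solution in $\mathcal Y$, with the corresponding
estimate. A weak solution in $\cV$ has $Yf\in\mathcal Z$, so it belongs to
$\mathcal Y$ by \cite[Theorem 3.1]{A}. Hence $\cL$ is well posed.

It remains to see that $\cL_\theta$ is of the same type, uniformly in
$\theta\in[0,1]$. Let $W_1$ be the function \eqref{eq:Ltheta} for the triple
$(\oa_1,\ob_1,\oc_1)$. As $W_1\ge0$, adding $\theta(1-\theta)W_1$ to
$\theta\oc_1$ preserves the lower bound on the form. For every $\beta>0$ we
have $|W-W_1|\le\beta V_1+C_\beta(V_0+V_2)$. So $W-W_1$ is the sum of a bounded
function and a small critical one.
\end{proof}

\subsection{Beyond any $L^p$ theory}

Let $d\ge3$, $A=\mathrm{Id}$ and $h(v)=|v|/|v-e|$ with $e\ne0$. Take
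$\ob=-\oa=\nabla\log h$ and $\oc=-|\nabla\log h|^2$. Then
$\cL_\theta=h^\theta\cL_0h^{-\theta}$, and the operators
$\Gamma_\theta=h^\theta\Gamma_0h^{-\theta}$ form a coupling family. They are
weakly bounded for $|\theta|<d$, where $h^\theta$ is a Muckenhoupt $A_2$
weight. But boundedness on $L^p$ requires $h^\theta\in L^p_{\rm loc}$ and
$h^{-\theta}\in L^{p'}_{\rm loc}$, which fails for every $p$ once
$|\theta|\ge d/2$. So \textbf{(WB)} is strictly weaker than its analogue with
$L^p$ bounds.

\subsection{Arbitrary potentials of one sign}\label{sec:pot}

Let $U(t,x,v)\ge0$ be measurable. As in \cite{BG}, define $\Gamma_k$ as the
limit, when $n\to\infty$, of the fundamental solutions of $\cL_0-k\min(U,n)$.
By Duhamel's formula, the limit is increasing for $k\ge0$. For $k\le0$ it is
decreasing, and is taken on $L^2$. Let $k_*=\sup\{k:K(k)<\infty\}$.

\begin{cor}\label{cor:pot}
If $k_*>0$, then $\Gamma_k$ satisfies \eqref{eq:main} for every $k<k_*$ and for
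no $k>k_*$.
\end{cor}

\begin{proof}
The function $K(k)$ is nondecreasing. Below $k_*$, all pairings of bounded
compactly supported functions have finite limits. So \eqref{eq:conv} passes to
the limit from Lemma~\ref{lem:bdd}, and so does the Chapman-Kolmogorov
relation. Apply Corollary~\ref{cor:iff} on $(-\infty,k_*)$. Its proof also
shows that \eqref{eq:main} at a coupling $k$ forces $K(k)<\infty$.
\end{proof}

\begin{rem}[The margin in \textbf{(WB)} is needed]
Let $d\ge5$, $A=\mathrm{Id}$ and $U=d(d-2)(1+|v|^2)^{-2}$. The positive
function $(1+|v|^2)^{1-d/2}$ lies in $L^2(\R^d)$ and is annihilated by
$\Delta+U$. So $\Gamma_k$ is contractive on $L^2$ for all $k\le1$. Suppose that
\eqref{eq:main} held for $k=1$, uniformly in $T$. Let $\varphi=1_{\{|v|<1\}}$,
$\varphi_\tau=e^{\tau(\Delta+U)}\varphi$ and $M_\tau=\int\varphi_\tau$. As
$\tau\to\infty$, $\varphi_\tau$ converges in $L^2$ and
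$\pair{\varphi_\tau}\varphi$ has a positive limit. Integrate \eqref{eq:main} in
the position variable. Since the masses are at least $1$, the lower bound gives
$M_\tau\lesssim\int_{|v|^2<\tau}\varphi_\tau=o(\tau^{d/4})$. The upper bound
then gives $\pair{\varphi_\tau}\varphi\lesssim\tau^{-d/2}M_\tau^2\to0$, a
contradiction.
\end{rem}

\subsection{The critical potential in position}

Let $d\ge1$, $A=\mathrm{Id}$, $U=|x|^{-2/3}$ and $\|\xi\|=|x|^{1/3}+|v|$. By
invariance under time translations and dilations, we may write $\Gamma_k(\tau)$
for all $\tau>0$, with masses $m_\tau$ and $m_\tau^*$. We have
$m^*_\tau(x,v)=m_\tau(x,-v)$.

\begin{thm}[Kinetic Baras-Goldstein dichotomy]\label{thm:BG}
We have $0<k_*<\infty$.
\begin{enumerate}
\item If $k<k_*$, then $\Gamma_k$ satisfies \eqref{eq:main} for all times, and
there is $\nu=\nu(k,d)\in\R$ such that
\[
m_\tau(\xi)\sim m_\tau^*(\xi)\sim\big(1+\sqrt\tau/\|\xi\|\big)^{\nu}.
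\]
Moreover $\nu>0$ if $k>0$.
\item If $k>k_*$, then $\Gamma_k(\tau)\varphi=+\infty$ almost everywhere, for
every $\tau>0$ and every nonzero $\varphi\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z_r=(\mathsf x_r,\mathsf v_r)$, where $\mathsf v_r=v+\sqrt2\,\mathsf w_r$
and $\mathsf x_r=x-\int_0^r\mathsf v$. Then
\[
\Gamma_k(\tau)\varphi(\xi)=\EE_\xi\big[e^{k\int_0^\tau U(Z_r)\dd r}\varphi(Z_\tau)\big].
\]

\emph{Step 1: the threshold.}
The Cauchy problem for $\cL_0$ is solvable from $\mathcal Z$ to $\mathcal Y$
\cite{AIN}. By Hardy's inequality
$\||x|^{-1/3}f\|_2\le C\|(-\Delta_x)^{1/6}f\|_2$, the operator $\cL_0$ is thus
well posed with $V=U$. Lemma~\ref{lem:stab}(i), applied to the truncations,
gives $k_*>0$. Next, let $B=B_1(0)$. With probability at least $c$, a path
issued from $B$ ends in $B$ at time $1$ and stays in a fixed large ball. So
$\Gamma_k(1)1_B\ge ce^{ck}1_B\ge2\cdot1_B$ for large $k$. Then
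$\pair{\Gamma_k(n)1_B}{1_B}\ge2^n|B|$, whereas weak boundedness would give
$O(n^{2d})$. Hence $k_*<\infty$.

\emph{Step 2: the potential away from the origin.}
Write $U=U_1+U_2$ with $U_2=U1_{\{\|\xi\|<1/2\}}\in L^1(\R^{2d})$. Then
$U_1\le16+|x|^{-2/3}1_{\{|v|\ge1/4\}}$. As $\mathsf x_r$ is Gaussian,
\[
\EE_\xi|\mathsf x_r|^{-p}\le C_p\min(|x-rv|^{-p},r^{-3p/2}),\qquad0<p<1.
\]
If $|v|\ge1/8$, the first bound gives
$\EE_\xi\int_0^\tau U_1\lesssim\tau^{1/3}$ for $\tau\le1$. If $|v|<1/8$, the
second bound with $p=5/6$ and H\"older's inequality give
$\EE_\xi U_1(Z_r)\lesssim1+r^{-1}e^{-c/r}$. So
$\sup_\xi\EE_\xi\int_0^\tau U_1\to0$ as $\tau\to0$. By Khas'minskii's lemma
(see \cite{S}),
\begin{equation}\label{eq:khas}
\sup_\xi\EE_\xi\,e^{p\int_0^1U_1(Z_r)\dd r}<\infty\quad\text{for every }p>0 .
\end{equation}

\emph{Step 3: for $k<k_*$, we have $m_\tau(\xi)\sim1$ if $\tau\le1\le\|\xi\|$.}
The kernel of $\Gamma_0(r)$ is bounded for $r\le1$, $\|\xi\|\ge1$ and
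$\|\eta\|\le1/2$. Hence $\EE_\xi\int_0^1U\lesssim1$, and Jensen's inequality
settles the case $k\le0$. If $0<k<k'<k_*$, let $m'_\tau$ be the mass for the
potential $k'U_2$. By H\"older's inequality and \eqref{eq:khas},
$1\le m_\tau\lesssim(m'_\tau)^{k/k'}$. Duhamel's formula reads
\[
m'_\tau=1+k'\int_0^\tau\Gamma_0(\tau-r)(U_2m'_r)\dd r .
\]
Since $m'_2$ is finite almost everywhere, the case $\tau=2$ shows that
$\int_0^1\pair{U_2}{m'_r}\dd r<\infty$. The same formula then bounds
$m'_\tau(\xi)$ for $\tau\le1\le\|\xi\|$.

\emph{Step 4: proof of \textup{(i)}.}
Estimate \eqref{eq:main} is Corollary~\ref{cor:pot}. By doubling, the quotient
$m_{t+2}/m_{t+1}$ of two solutions is $\sim1$ for $-1/2<t\le0$.
Theorem~\ref{thm:nash} therefore provides $\nu\in\R$ with
\[
\big|\log(m_2/m_1)(\xi)-\tfrac\nu2\log2\big|\lesssim\|\xi\|^{2\gamma}.
\]
By scaling, the same holds for $m_{2\tau}/m_\tau$ with right hand side
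$(\|\xi\|^2/\tau)^\gamma$. Summing over $\tau=1,2,\dots,2^{n-1}$, we get
$m_{2^n}(\xi)\sim2^{n\nu/2}m_1(\xi)$ for $1\le\|\xi\|\le2$. Step 3, doubling
and scaling now give the formula for the masses. Finally,
$\EE_0\int_0^1U(Z_r)\dd r=c\int_0^1\mathrm dr/r=\infty$. If $k>0$, Jensen's
inequality and Fatou's lemma show that $m_1(\xi)\to\infty$ as $\xi\to0$. So
$\nu>0$.

\emph{Step 5: proof of \textup{(ii)}.}
Let $k>0$, and suppose that $\pair{\Gamma_k(\tau)\varphi}\psi<\infty$ for some
nonzero $\varphi,\psi\ge0$. By scaling we may take $\tau=3$. The semigroup
$\Gamma'\le\Gamma_k$ of the potential $kU_2$ satisfies
\begin{align*}
\Gamma'(\tau)=\Gamma_0(\tau)&+k\int_0^\tau\Gamma_0(\tau-r)U_2\Gamma_0(r)\dd r\\
&+k^2\int_0^\tau\!\int_0^{r'}\Gamma_0(\tau-r')U_2\Gamma'(r'-r)U_2\Gamma_0(r)\dd r\dd r' .
\end{align*}
For $r,r'\in[1,2]$, the functions $\Gamma_0(r)\varphi$ and
$\Gamma_0(3-r')^*\psi$ are bounded below on the support of $U_2$. Therefore
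\[
\mathcal I=\int_0^1\!\int_0^{r'}\pair{\Gamma'(r'-r)U_2}{U_2}\dd r\dd r'<\infty .
\]
The same identity with $\tau=1$ gives
$\pair{\Gamma'(1)1_B}{1_{B'}}\le|B|+k\|U_2\|_1+k^2\mathcal I$ for all $1$-balls
$B,B'$. By H\"older's inequality and \eqref{eq:khas}, the numbers
$\pair{\Gamma_{k'}(1)1_B}{1_{B'}}$ are uniformly bounded for each
$k'\in(0,k)$. By scaling, $K(k')<\infty$. Hence $k\le k_*$.
\end{proof}

\end{document}
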